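\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Volume bounds with unbounded leaves]{Volume of foliations and locally stable families with unbounded leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
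\subjclass[2020]{14E30, 37F75, 14D06}
\keywords{Volume, Algebraically integrable foliation, Locally stable family, Generalized pair}

\begin{abstract}
We prove that the relative volume of an $n$-dimensional locally stable family is either zero or at least $m^{-n}$, where $m$ depends only on the relative dimension and on a DCC set containing the coefficients. The base may have any dimension, the general fiber may be log canonical, and its volume is arbitrary. We deduce uniform lower bounds for the volumes of algebraically integrable foliations of general type which are regular, or whose leaves have bounded multiplicities. The result for families extends to generalized pairs, and we obtain the lower bound for generalized foliated quadruples predicted by Han, Jiao, Li, and Liu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\Cc$.

By \cite[Theorem 1.3]{HMX14}, the volume of a log canonical variety of general type is bounded away from zero in terms of its dimension. Han, Jiao, Li, and Liu \cite{HJLL24} proved analogues for algebraically integrable foliations and for locally stable families. Their argument uses the moduli space of the leaves, so their bounds depend on the volume of a general leaf. The purpose of this paper is to obtain lower bounds that do not involve this volume.

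\smallskip
\noindent\textbf{Volume of Algebraically Integrable Foliations}. The motivating problem is the following.

\begin{ques}[{\cite[Question 4]{HL21}, \cite[Section 3]{Cas21}}]\label{ques}
Consider the foliations $\Ff$ with canonical singularities and big $K_\Ff$ on normal projective varieties of dimension $n$.
\begin{enumerate}
\item Are the numbers $\vol(K_\Ff)$ bounded away from zero?
\item Do they satisfy the descending chain condition (DCC)?
\end{enumerate}
\end{ques}

Both parts are open even for surfaces. Positive answers are known for algebraically integrable foliations with fixed leaf volume \cite{HJLL24} or in birationally bounded algebraically integrable families \cite{Fan25}, and for rank one foliations on log homogeneous varieties \cite{ST26}. Part (1) is also known for foliated surfaces with positive geometric genus \cite{GHL26}. We show that, in part (1), it is enough to control the multiplicities of the leaves.

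\begin{defn}\label{defn: reduced}
Let $\mu$ be a positive integer. A contraction $f\colon X\to Z$ from a normal projective variety onto a smooth one is \emph{$\mu$-reduced} if there is a reduced snc divisor $\Sigma$ on $Z$ with the following property. Every vertical prime divisor $S\subset X$ maps onto a prime divisor $T\subset Z$, the number $e_S:=\mult_Sf^*T$ divides $\mu$, and $e_S=1$ unless $T\subset\Sigma$. A foliation is \emph{$\mu$-reduced} if it is induced by such a contraction.
\end{defn}

\begin{thm}\label{thm: foliation}
For every positive integer $d$ there is a positive integer $m$ with the following property. Let $\Ff$ be an algebraically integrable foliation of rank $d$ with canonical singularities and big $K_\Ff$ on a normal projective variety $X$ of dimension $n$.
\begin{enumerate}
\item If $\Ff$ is $\mu$-reduced, then $\vol(K_\Ff)\geq (m\mu)^{-n}$.
\item If $X$ is smooth and $\Ff$ is regular, then $\vol(K_\Ff)\geq m^{-n}$.
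\end{enumerate}
\end{thm}

In (2), neither the volumes nor the multiplicities of the leaves are restricted.

\smallskip
\noindent\textbf{Volume of Locally Stable Families}. The introduction of \cite{HJLL24} also asks whether the relative volumes of locally stable families have a positive lower bound and satisfy the DCC, and answers this when the volume of the fibers is fixed. Codogni, Patakfalvi, and Tasin \cite{CPT25} obtained a lower bound independent of that volume for stable families over \emph{curves}, with klt general fiber and rational coefficients. Over a base of higher dimension they bound the Chow--Mumford volume, and they leave the relative volume open (see the end of \cite[Section 2]{CPT25}). We settle the lower bound problem in general.

\begin{thm}\label{thm: family}
For every positive integer $d$ there is a positive integer $m$ with the following property. Let $X\to Z$ be a locally stable family of relative dimension $d$ with normal generic fiber over a projective variety. If $K_{X/Z}$ is big, then $\vol(K_{X/Z})\geq m^{-\dim X}$.
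\end{thm}

\noindent\textbf{Log Versions}. We allow a boundary $B$ and a nef part $\Mm=\sum\nu_j\Mm_j$, where the $\Mm_j$ are nef and Cartier on some birational model. By the \emph{coefficients} we mean those of $B$ together with the $\nu_j$.

\begin{thm}\label{thm: main}
Let $d$ be a positive integer and $\Gamma\subset[0,+\infty)$ a DCC set. There is a positive integer $m=m(d,\Gamma)$ with the following property. Suppose that
\begin{itemize}
\item $(X,\Ff,B,\Mm)$ is a projective lc generalized foliated quadruple with $\dim X=n$,
\item $\Ff$ has rank $d$ and is $\mu$-reduced,
\item the coefficients belong to $\Gamma$, and $K_\Ff+B+\Mm_X$ is big.
\end{itemize}
Then $\vol(K_\Ff+B+\Mm_X)\geq(m\mu)^{-n}$.
\end{thm}

The case $\mu=1$ is the log version of Theorem \ref{thm: family}.

\begin{thm}\label{thm: log family}
Let $d,\Gamma,m$ be as in Theorem \ref{thm: main}. Let $(X,B,\Mm)\to Z$ be either
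\begin{itemize}
\item a locally stable family of pairs ($\Mm=0$) with normal generic fiber over a projective variety, or
\item a locally stable family of generalized pairs as in Definition \ref{defn: lsf}.
\end{itemize}
Suppose that the relative dimension is $d$, the coefficients belong to $\Gamma$, and $K_{X/Z}+B+\Mm_X$ is big. Then $\vol(K_{X/Z}+B+\Mm_X)\geq m^{-\dim X}$.
\end{thm}

The last remark of \cite{HJLL24} predicts that the results of that paper extend to generalized foliated quadruples, whose leaves have no adequate moduli theory (cf.\ \cite{BH22}). We confirm the lower bound, assuming only an upper bound on the leaf volume. In contrast with \cite{HJLL24}, exponential decay in $\dim X$ cannot be avoided here (Remark \ref{rem: dimension}).

\begin{thm}\label{thm: bounded leaf}
Let $d$ be a positive integer, $\Gamma\subset[0,+\infty)$ a DCC set, and $v>0$. There is a positive integer $c=c(d,\Gamma,v)$ with the following property. Let $(X,\Ff,B,\Mm)$ be a projective lc algebraically integrable generalized foliated quadruple of rank $d$ with coefficients in $\Gamma$. If $L:=K_\Ff+B+\Mm_X$ is big and has volume at most $v$ on the closure of a general leaf, then $\vol(L)\geq c^{-\dim X}$.
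\end{thm}

We record two further consequences. The second was proved in \cite{CPT25} for stable families over curves with klt general fiber and rational coefficients.

\begin{cor}\label{cor}
There is a positive integer $c=c(d,\Gamma)$ such that the following holds for every family of pairs $(X,B)\to Z$ as in Theorem \ref{thm: log family}. Put $L=K_{X/Z}+B$ and $n=\dim X$.
\begin{enumerate}
\item $L\cdot C\geq\frac{1}{cn}\mult_xC$ for every curve $C$ through a very general point $x\in X$.
\item Every finite group of automorphisms of $(X,B)$ over $Z$ has order at most $c^n\vol(L)$.
\end{enumerate}
\end{cor}

\noindent\textit{Idea of the Proofs}. Consider a locally stable family with $L=K_{X/Z}+B+\Mm_X$ big. A bound on $\vol(L)$ bounds neither the fibers nor the total space, even birationally (Remark \ref{rem: unbounded}), and we have no control of the Cartier index of $L$. We look instead for a nef and big \emph{Cartier} divisor $P$ on a birational model such that $mL-P$ is pseudo-effective. Then $\vol(mL)\geq P^n\geq1$, whether or not $P$ has sections.

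We first lower the coefficients into $\frac1p\Zz$, for a uniform $p$, and pass to a relative minimal model. We then take for $P$ the part of $mL$ that is movable over $Z$. Effective birationality on the fibers, which does not depend on their volume, makes $P$ big over $Z$ for a uniform $m$. A fiber product argument shows that $P$ is nef and remains pseudo-effective after a small ample class from $Z$ is subtracted. Hence $P$ is big. For a $\mu$-reduced foliation we make this construction on a Galois cover. The degree of the cover is not controlled, but its group is killed by $\mu$, so $\mu P$ descends.

\begin{rem}
The fiber product method is due to Viehweg \cite{Vie83}, and its use for the bigness of direct images to Esnault and Viehweg \cite{EV90}. We combine it with Castelnuovo--Mumford regularity as Fujino does in \cite{Fuj16}; see also \cite{PS14}. For stable families of usual klt pairs, the positivity of direct images that we need is contained in \cite[Theorem 1.1]{CPT25}. That paper passes to volumes through a slope inequality, which requires a one-dimensional base. Our contribution is to replace this step by the integrality of $P^n$, and to treat lc singularities, real coefficients, nef parts, and multiple leaves.

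We do not prove the DCC. Nor do we settle Question \ref{ques}(1) in general: we cannot remove $\mu$ from Theorem \ref{thm: foliation}(1), even for surfaces.
\end{rem}

\section{Locally stable families}

Our terminology follows \cite{KM98,BZ16,Kol23}. Varieties are projective unless stated otherwise.

\subsection{Preliminaries}

A \emph{generalized pair} $(X,B,\Mm)$ consists of a normal variety $X$, an $\Rr$-divisor $B\geq0$, and a finite sum $\Mm=\sum\nu_j\Mm_j$ with $\nu_j>0$, such that $K_X+B+\Mm_X$ is $\Rr$-Cartier. Here each $\Mm_j$ is a b-divisor which descends to a nef Cartier divisor on some model. For a prime divisor $E$ on a model $\pi\colon Y\to X$, the log discrepancy is
\[A_{X,B,\Mm}(E)=1+\mult_E\big(K_Y+\Mm_Y-\pi^*(K_X+B+\Mm_X)\big).\]
The generalized pair is \emph{lc} (resp.\ \emph{klt}) if all these numbers are $\geq0$ (resp.\ $>0$). We use the following standard facts.
\begin{enumerate}
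\item[(F1)] If $K_X$ is $\Qq$-Cartier, then $A_X\geq A_{X,B,\Mm}$. If $X$ is $\Qq$-factorial, then lowering coefficients does not decrease log discrepancies. Both follow from the negativity lemma.
\item[(F2)] Under a crepant pullback by a generically finite morphism, $A(E')=rA(E)$ whenever $\ord_{E'}$ restricts to $r\ord_E$; see the proof of \cite[Proposition 5.20]{KM98}.
\item[(F3)] An lc generalized pair has a crepant modification which extracts only divisors of log discrepancy $0$ and whose underlying variety is $\Qq$-factorial klt, namely a dlt modification \cite{HL22}.
\item[(F4)] If $(X,B,\Mm)$ is $\Qq$-factorial klt and $K_X+B+\Mm_X$ is big over $Z$, then some MMP over $Z$ ends with a minimal model \cite[Lemma 4.4]{BZ16}.
\end{enumerate}

\begin{thm}[{\cite[Theorems 8.1 and 1.3]{BZ16}}]\label{thm: bz}
Let $d,p$ be positive integers and $\Lambda\subset[0,+\infty)$ a DCC set. There are $\theta=\theta(d,\Lambda)\in(0,1)$ and a positive integer $m_0=m_0(d,\Lambda,p)$ with the following property. Let $(Y,C)$ be an lc pair of dimension $d$ with coefficients in $\Lambda$, and let $N$ be a nef $\Rr$-divisor such that $K_Y+C+N$ is big.
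\begin{enumerate}
\item If $N=\sum\nu_jN_j$ with $\nu_j\in\Lambda$ and $N_j$ nef Cartier, then $K_Y+\theta C+\theta N$ is big.
\item If $pN$ is Cartier, then $|\lfloor m(K_Y+C+N)\rfloor|$ is birational for every positive multiple $m$ of $m_0$.
\end{enumerate}
\end{thm}

We apply this to lc generalized pairs by passing to a log resolution on which all the $\Mm_j$ descend, giving the exceptional divisors coefficient $1$, and pushing forward.

\subsection{Locally stable families}

Let $f\colon X\to Z$ be a contraction onto a smooth variety, $D$ a $\Qq$-divisor on $Z$, and $E$ a prime divisor over $X$. The restriction of $\ord_E$ to $\Cc(Z)$ is either trivial or equal to $e\ord_T$, for a prime divisor $T$ over $Z$ and an integer $e\geq1$. We call $E$ \emph{horizontal} or \emph{vertical} accordingly, and set
\[A_{Z,D}(E)=0\qquad\text{or}\qquad A_{Z,D}(E)=eA_{Z,D}(T),\]
respectively. We omit $D$ when it is zero.

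\begin{defn}\label{defn: lsf}
A \emph{locally stable family of generalized pairs} is a generalized pair $(X,B,\Mm)$ with a contraction $f\colon X\to Z$ onto a smooth variety such that
\[A_{X,B,\Mm}(E)\geq A_Z(E)\quad\text{for every prime divisor $E$ over $X$}.\]
\end{defn}

\begin{lem}\label{lem: kollar}
Let $X$ be normal and $Z$ smooth.
\begin{enumerate}
\item When $\Mm=0$, Definition \ref{defn: lsf} agrees with local stability in the sense of \cite{Kol23}.
\item If $f\colon(X,B,\Mm)\to Z$ is locally stable and $K_X$ is $\Qq$-Cartier, then $f$ is flat with reduced fibers.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Corollary 4.55]{Kol23}, $(X,B)\to Z$ is locally stable in Koll\'ar's sense if and only if $(X,B+f^*\Sigma)$ is lc for every reduced snc divisor $\Sigma$, locally on $Z$. Definition \ref{defn: lsf} implies this condition, because $A_Z(E)\geq\ord_E(f^*\Sigma)$.

Conversely, suppose that the family is locally stable in Koll\'ar's sense. The required inequality is clear for horizontal $E$. Let $\ord_E$ restrict to $e\ord_T$, with $T$ a divisor on a smooth model $Z'\to Z$. The base change $f'\colon(X',B')\to Z'$ is locally stable, so $(X',B'+f'^*T)$ is lc over the generic point of $T$. Thus $A_{X',B'}(E)\geq e$. As $K_{X'/Z'}+B'$ is the pullback of $K_{X/Z}+B$, we get
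\[A_{X,B}(E)=A_{X',B'}(E)+e(A_Z(T)-1)\geq eA_Z(T).\]
This proves (1). For (2), use (F1) and apply (1) to $(X,0)$.
\end{proof}

\subsection{Base change}

In the rest of this section, $f\colon(X,B,\Mm)\to Z$ is a locally stable family such that $(X,B,\Mm)$ is klt, the coefficients are rational, and $K_X$ is $\Qq$-Cartier. We put $L=K_{X/Z}+B+\Mm_X$.

The variety $X$ is klt, hence Cohen--Macaulay. So $f$ is flat with reduced Cohen--Macaulay fibers, and its generic fiber is geometrically normal and integral. If $Y\to Z$ is surjective and $Y$ is a normal variety, then $X_Y=X\times_ZY$ is therefore a normal variety, by Serre's criterion.

In particular, the $s$-fold fiber product $f^s\colon X^s\to Z$ is normal. Its projections $p_i$ to $X$ are flat. For a divisor or b-divisor $N$ we write $N^s=\sum p_i^*N$. Since $f$ is smooth outside a subset of codimension at least two,
\[K_{X^s/Z}+B^s+\Mm^s_{X^s}=L^s.\]
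Similarly, if $Y$ is smooth, then $B$ and $\Mm$ pull back to a generalized pair on $X_Y$ whose relative log canonical divisor over $Y$ is the pullback of $L$. We denote the log discrepancies of these two generalized pairs by $A^s$ and $A^Y$.

\begin{lem}\label{lem: product}
\begin{enumerate}
\item If $Y\to Z$ is surjective and $Y$ is smooth, then the pulled back family over $Y$ is locally stable.
\item $(X^s,B^s,\Mm^s)$ is klt for every $s\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y'\to Y$ be a generically finite surjective morphism of smooth varieties, with ramification divisor $Q$. Let $E'$ be a divisor over $X_{Y'}$ such that $\ord_{E'}$ restricts to $r\ord_E$ on $X_Y$. By (F2),
\[A^{Y'}(E')+\ord_{E'}(Q)=rA^Y(E),\qquad A_{Y'}(E')+\ord_{E'}(Q)=rA_Y(E).\]
So the inequality in Definition \ref{defn: lsf} holds for $E$ if and only if it holds for $E'$. In particular, (1) holds when $Y\to Z$ is generically finite.

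In general, fix $E$ over $X_Y$. If $E$ is horizontal over $Y$, then $A^Y(E)>0$, since the generic fiber is klt. Otherwise, after blowing up $Y$, the restriction of $\ord_E$ is $e\ord_F$ for a prime divisor $F\subset Y$. We must show that $A^Y(E)\geq e$. It suffices to check that the generalized pair on $X_Y$ stays lc over the generic point of $F$ when we add the pullback of $F$.

If $F$ dominates $Z$, then both $Y$ and $F$ are smooth over $Z$ at that point, and the claim follows from the log canonicity of $(X,B,\Mm)$. If not, the first paragraph allows us to make generically finite changes of $Z$ and $Y$. We blow up so that $F$ maps onto a divisor $T\subset Z$, and then take a cover ramified along $T$ so that $F$ has multiplicity one in the pullback of $T$. Now $Y\to Z$ is smooth at the generic point of $F$. The claim follows by smooth pullback, because $(X,B+f^*T,\Mm)$ is lc over the generic point of $T$.

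(2) We argue by induction on $s$. Let $E$ be a divisor over $X^s=X\times_ZX^{s-1}$. If $\ord_E$ is trivial on $\Cc(X^{s-1})$, then $A^s(E)>0$, since the generic fiber of $f$ is klt. Otherwise it restricts to $e\ord_F$, where $F$ is a divisor on a resolution $Y\to X^{s-1}$ to which $\Mm^{s-1}$ descends. The coefficient of $F$ in the crepant boundary on $Y$ is $1-A^{s-1}(F)$. By (1),
\[A^s(E)=A^Y(E)-e\big(1-A^{s-1}(F)\big)\geq eA^{s-1}(F)>0.\qedhere\]
\end{proof}

\subsection{Positivity of the relative movable part}

Fix a very ample divisor $H$ on $Z$, and put $J=K_Z+(\dim Z+1)H$.

\begin{lem}\label{lem: generation}
Let $(V,C,\mathbf N)$ be a generalized pair with rational coefficients, and let $g\colon V\to Z$ be surjective. Let $D$ be a $\Qq$-Cartier Weil divisor such that $D-(K_{V/Z}+C+\mathbf N_V)$ is nef and $g$-big. Then $g_*\Oo_V(D)\otimes\Oo_Z(J)$ is globally generated outside the image of the non-klt locus of $(V,C,\mathbf N)$.
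\end{lem}

\begin{proof}
Take a log resolution $\pi\colon Y\to V$ to which $\mathbf N$ descends, with crepant boundary $C_Y$. Put $D_Y=\lceil\pi^*D-C_Y\rceil$ and $h=g\circ\pi$. For $j\geq1$,
\[D_Y+h^*(K_Z+jH)=K_Y+\Theta+N_j,\]
where $\Theta$ has snc support and coefficients in $[0,1)$, and $N_j$ is nef and big. Kawamata--Viehweg vanishing, in its absolute and relative forms, gives
\[H^i\big(Z,h_*\Oo_Y(D_Y)\otimes\Oo_Z(K_Z+jH)\big)=0\qquad(i,j\geq1).\]
Thus $h_*\Oo_Y(D_Y)\otimes\Oo_Z(J)$ is $0$-regular, hence globally generated. Since $\pi_*D_Y\leq D$, we have $\pi_*\Oo_Y(D_Y)\subset\Oo_V(D)$. Over the klt locus $D_Y\geq\lfloor\pi^*D\rfloor$, so there the inclusion is an equality.
\end{proof}

Suppose that $mL$ is integral and that $\Ee_m=f_*\Oo_X(mL)$ is locally free and nonzero. Let $\pi\colon Y_m\to X$ be the normalized graph of the rational map $X\dashrightarrow\mathbb P_Z(\Ee_m)$. The local sections of $\Ee_m$ generate an invertible subsheaf $\Oo_{Y_m}(P_m)\subset\Cc(X)$, isomorphic to the pullback of $\Oo(1)$. We call $P_m$ the \emph{relative movable part} of $mL$. It is a Cartier divisor, $P_m\leq\pi^*(mL)$, and $\Oo_{Y_m}(P_m)$ is a quotient of the pullback of $\Ee_m$.

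\begin{prop}\label{prop: movable}
Suppose that $L$ is $f$-nef and $f$-big. Let $m\geq2$ be an integer such that $mL$ is integral.
\begin{enumerate}
\item $\Ee_m$ is locally free and $L$ is nef.
\item If $L$ is big and $mL$ defines a birational map on a general fiber, then $P_m$ is nef and big.
\end{enumerate}
\end{prop}

\begin{proof}
Pullbacks of divisors from $Z$ are denoted by the same letter.

\smallskip
\noindent\textbf{Step 1}. We show that $\Ee_m$ is locally free and that
\begin{equation}\label{eq: kunneth}
f^s_*\Oo_{X^s}(mL^s)\cong\Ee_m^{\otimes s}.
\end{equation}
On a resolution, the sum of $\Mm$ and the pullback of $\frac12L$ is nef and big over $Z$. Hence there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_{\Qq,Z}\frac32L$. It follows that $L$ is $f$-semiample and that $R^if_*\Oo_X(mL)=0$ for $i>0$. The sheaf $\Oo_X(mL)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, hence flat over $Z$. So $\Ee_m$ is locally free and commutes with base change.

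The sheaf $\bigotimes_ip_i^*\Oo_X(mL)$ is flat over $Z$ and maximal Cohen--Macaulay on the fibers, so it is reflexive. It agrees with $\Oo_{X^s}(mL^s)$ in codimension one, and therefore everywhere. Now \eqref{eq: kunneth} is the K\"unneth formula.

\smallskip
\noindent\textbf{Step 2}. We show that $L$ is nef. Choose $q\geq2$ such that $qL$ is Cartier and $f$-free. Then $L+tH$ is nef for $t\gg0$. Let $t\geq0$ be any rational number for which $L+tH$ is nef, and let $s$ be sufficiently divisible. The divisor $D=qL^s+s(q-1)tH$ satisfies
\[D-L^s=(q-1)\sum_ip_i^*(L+tH),\]
which is nef and $f^s$-big. By Lemmas \ref{lem: product} and \ref{lem: generation} and Step 1, the sheaf $\Ee_q^{\otimes s}\otimes\Oo_Z(s(q-1)tH+J)$ is globally generated. So $sqL+s(q-1)tH+J$ is nef on $X$. Letting $s\to\infty$, we find that $L+\frac{q-1}{q}tH$ is nef. Iterating gives (1).

\smallskip
\noindent\textbf{Step 3}. We prove (2). By Step 2, Lemma \ref{lem: generation} applies to $D=mL^s$. So $\Ee_m^{\otimes s}\otimes\Oo_Z(J)$ is globally generated and $sP_m+J$ is nef for every $s$. Hence $P_m$ is nef.

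Write $L\sim_\Qq aH+\Theta$ with $a\in\Qq_{>0}$ and $\Theta\geq0$. Choose a rational $\epsilon\in(0,1)$ such that $(X,B+\epsilon\Theta,\Mm)$ is klt. Taking products of log resolutions of the generic fiber, we see that $(X^s,B^s+\epsilon\Theta^s,\Mm^s)$ is klt over the generic point of $Z$ for every $s$. For sufficiently divisible $s$, the divisor $D=mL^s-s\epsilon aH$ is integral and
\[D-(L^s+\epsilon\Theta^s)\sim_\Qq(m-1-\epsilon)L^s\]
is nef and $f^s$-big. By Lemma \ref{lem: generation}, the sheaf $\Ee_m^{\otimes s}\otimes\Oo_Z(J-s\epsilon aH)$ is generically globally generated. Thus $s(P_m-\epsilon aH)+J$ has a nonzero section, and $P_m-\epsilon aH$ is pseudo-effective.

By the birationality assumption $P_m$ is big over $Z$, so $P_m+tH$ is big for $t\gg0$. Therefore $P_m$ is a convex combination, with positive weights, of a big and a pseudo-effective divisor. Hence it is big.
\end{proof}

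\section{Algebraically integrable foliations}

\subsection{Basic definitions}

A \emph{foliation} $\Ff$ on a normal variety $X$ is a saturated subsheaf of $T_X$ closed under the Lie bracket, and $K_\Ff=-c_1(\Ff)$. It is \emph{algebraically integrable} if it is induced by a dominant rational map, and \emph{regular} if $X$ is smooth and $\Ff$ is a subbundle.

A \emph{generalized foliated quadruple}, or briefly a \emph{quadruple}, $(X,\Ff,B,\Mm)$ is defined like a generalized pair, with $K_\Ff$ in place of $K_X$ \cite{CHLX23}. We call $L=K_\Ff+B+\Mm_X$ its log canonical divisor. The quadruple is \emph{lc} if, for every prime divisor $E$ on a model $\pi\colon Y\to X$, the number
\[a(E)=\mult_E(K_{\pi^{-1}\Ff}+\Mm_Y-\pi^*L)\]
is at least $0$ when $E$ is invariant, and at least $-1$ otherwise.

Suppose that $\Ff$ is induced by a $\mu$-reduced contraction $f\colon X\to Z$, and let $\Sigma$ be as in Definition \ref{defn: reduced}. The invariant divisors are then the vertical ones. Put
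\[D=\Big(1-\frac1\mu\Big)\Sigma,\qquad R=\sum_{f(S)\subset\Sigma}\Big(1-\frac{e_S}{\mu}\Big)S\geq0.\]
The usual formula for the canonical divisor of the foliation induced by $f$ reads
\begin{equation}\label{eq: KF}
K_\Ff=K_{X/Z}-\sum_S(e_S-1)S=K_X+R-f^*(K_Z+D).
\end{equation}

\begin{lem}\label{lem: lc}
In this situation, $(X,\Ff,B,\Mm)$ is lc if and only if
\begin{equation}\label{eq: lc}
A_{X,B+R,\Mm}(E)\geq A_{Z,D}(E)\quad\text{for every prime divisor $E$ over $X$}.
\end{equation}
Moreover, a locally stable family of generalized pairs induces a $1$-reduced lc quadruple with $K_\Ff=K_{X/Z}$.
\end{lem}

\begin{proof}
Write $A=A_{X,B+R,\Mm}(E)$. If $E$ is horizontal, then $a(E)=A-1$. Otherwise choose a smooth model $X'\to Z'$ of $f$ on which $E$ maps onto a divisor $T$, with multiplicity $e$. At the generic point of $E$, the canonical divisor of the foliation is $K_{X'/Z'}-(e-1)E$. By \eqref{eq: KF},
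\[a(E)=(A-1)-e(A_{Z,D}(T)-1)-(e-1)=A-A_{Z,D}(E).\]
This proves the equivalence.

Now let $S$ be a vertical prime divisor on the total space of a locally stable family, and let $\ord_S$ restrict to $e\ord_T$. Then $1\geq A_{X,B,\Mm}(S)\geq eA_Z(T)$. As $Z$ is smooth, $e=1$ and $T$ is a divisor on $Z$. So $f$ is $1$-reduced with $D=0$ and $R=0$, and \eqref{eq: lc} is Definition \ref{defn: lsf}.
\end{proof}

We call a $\mu$-reduced lc quadruple \emph{prepared} if $X$ is $\Qq$-factorial, the coefficients are rational, $(X,B+R,\Mm)$ is klt, and $L$ is $f$-nef and $f$-big.

\subsection{Finite covers}

\begin{lem}\label{lem: cover}
Let $(X,\Ff,B,\Mm)$ be a prepared $\mu$-reduced quadruple. There is a Galois cover $Z'\to Z$, with $Z'$ smooth and with group $G$ killed by $\mu$, such that the following holds. Let $h\colon X'\to X$ be the normalization of $X$ in $\Cc(X)\otimes_{\Cc(Z)}\Cc(Z')$. Then
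\[(X',h^*B,h^*\Mm)\to Z'\]
is a klt locally stable family with $K_{X'}$ $\Qq$-Cartier, and its relative log canonical divisor is $h^*L$. In particular, $L$ is nef.
\end{lem}

\begin{proof}
We use Kawamata's construction \cite[proof of Theorem 1-1-1]{KMM87}. Take a sufficiently ample divisor $H$. For each component $\Sigma_i$ of $\Sigma$, choose $\dim Z$ general members $H_{ij}\in|\mu H-\Sigma_i|$. Adjoin to $\Cc(Z)$ the $\mu$-th roots of rational functions with divisors $\Sigma_i+H_{ij}-\mu H$. The resulting cover $Z'$ is smooth and Galois, and its group is killed by $\mu$. It is branched only along the snc divisor $\Sigma+\sum H_{ij}$, with index $\mu$ along each component.

We may replace $\Sigma$ by this larger divisor, since Definition \ref{defn: reduced} still holds. By \eqref{eq: lc}, the generalized pair $(X,B+R,\Mm)$ remains klt. Now $K_{Z'}$ is the pullback of $K_Z+D$. By Abhyankar's lemma, $h$ has ramification index $\mu/e_S$ over each component $S$ of $f^*\Sigma$, and is unramified over every other prime divisor. Thus $K_{X'}=h^*(K_X+R)$ is $\Qq$-Cartier, and $K_{X'/Z'}=h^*K_\Ff$ by \eqref{eq: KF}.

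By (F2), the generalized pair on $X'$ is klt and \eqref{eq: lc} becomes the inequality in Definition \ref{defn: lsf}. Finally, $h^*L$ is nef by Proposition \ref{prop: movable}(1).
\end{proof}

\subsection{Minimal model program}

\begin{prop}\label{prop: reduction}
Let $d$ be a positive integer and $\Gamma\subset[0,+\infty)$ a DCC set. There is a positive integer $p=p(d,\Gamma)$ with the following property. Consider a $\mu$-reduced lc quadruple of rank $d$ over $Z$, with coefficients in $\Gamma$ and big log canonical divisor $L$. Then some birational model over $Z$ carries a prepared $\mu$-reduced quadruple with coefficients in $\frac1p\Zz$ and big log canonical divisor $\bar L$, such that $L-\bar L$ is pseudo-effective on a common resolution.
\end{prop}

\begin{proof}
We may assume that $1\in\Gamma$. Since $(Z,D)$ is klt, \eqref{eq: lc} shows that every divisor of log discrepancy $0$ for $(X,B+R,\Mm)$ is horizontal. So the modification in (F3) creates no vertical divisors and preserves the hypotheses. We may thus assume that $X$ is $\Qq$-factorial klt.

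Let $\theta=\theta(d,\Gamma)$ be as in Theorem \ref{thm: bz}, and let $\gamma_0$ be the least positive element of $\Gamma$. Choose $p$ with $p(1-\theta)\gamma_0\geq2$. For each nonzero coefficient $\gamma$, let $\gamma_1$ be the largest element of $\frac1p\Zz$ strictly smaller than $\gamma$, and let $\gamma_2=\gamma_1-\frac1p$. Then
\begin{equation}\label{eq: round}
\theta\gamma\leq\gamma_2<\gamma_1<\gamma\qquad\text{and}\qquad2\gamma_1\geq\gamma+\gamma_2.
\end{equation}
For $i=1,2$, replace each coefficient $\gamma$ of $B$ and $\Mm$ by $\gamma_i$, leaving $R$ unchanged. Let $L_i$ be the resulting log canonical divisor.

By (F1), both new quadruples satisfy \eqref{eq: lc}. The associated generalized pairs are klt. For vertical divisors this follows from \eqref{eq: lc}. For horizontal divisors it holds because $X$ is klt and every coefficient has strictly decreased. The divisors $\Mm_{j,X}$ are pseudo-effective, being pushforwards of nef divisors. So Theorem \ref{thm: bz}(1), applied to a very general fiber, and \eqref{eq: round} show that $L_1$ and $L_2$ are $f$-big.

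By (F4) and \eqref{eq: KF}, each $L_i$ has a minimal model over $Z$; let $\bar L_i$ be its pushforward there. The MMP extracts no divisors and does not decrease log discrepancies. Hence both models are prepared $\mu$-reduced quadruples. On a common resolution, $L_i-\bar L_i$ is effective and exceptional over the minimal model.

By Lemma \ref{lem: cover}, $\bar L_2$ is nef, so $L_2$ is pseudo-effective. By \eqref{eq: round}, the divisors $2L_1-L-L_2$ and $L-L_1$ are pseudo-effective. Thus $L_1$ is big, and $\bar L=\bar L_1$ has the required properties.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Proposition \ref{prop: reduction} does not increase the volume. So we may assume that the quadruple is prepared, with coefficients in $\frac1p\Zz$ for $p=p(d,\Gamma)$. Then $pL$ is integral. By Theorem \ref{thm: bz}(2), there is a multiple $m\geq2$ of $p$, depending only on $d$ and $p$, such that $mL$ defines a birational map on a general fiber.

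Let $h\colon X'\to X$ and $G$ be as in Lemma \ref{lem: cover}. Let $P$ be the relative movable part of $mh^*L$ over $Z'$, on the normalized graph $Y\to X'$. By Proposition \ref{prop: movable}(2), $P$ is nef and big.

The integral divisor $mh^*L$ is $G$-invariant. Hence $G$ acts faithfully on $Y$, and $\Oo_Y(P)$ is $G$-linearized. Since $G$ is killed by $\mu$, the stabilizer of each point of $Y$ acts trivially on the fiber of $\Oo_Y(\mu P)$ at that point. This line bundle therefore descends to a line bundle $\mathcal N$ on $Y/G$. The integer $\mathcal N^n=\mu^nP^n/|G|$ is positive, so
\[\vol(L)=\frac{\vol(h^*L)}{|G|}\geq\frac{P^n}{m^n|G|}=\frac{\mathcal N^n}{(m\mu)^n}\geq\frac1{(m\mu)^n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: family} and \ref{thm: log family}]
For a family of pairs, we pull back to a resolution of $Z$. This preserves local stability and the volume. The new total space is normal, because it is $S_2$, its generic fiber is normal, and its fibers are reduced. By Lemma \ref{lem: kollar}(1), we are in the setting of Definition \ref{defn: lsf} in all cases. Now apply Lemma \ref{lem: lc} and Theorem \ref{thm: main} with $\mu=1$.
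\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: foliation}]
Part (1) is a special case of Theorem \ref{thm: main}, as is (2) when $d=n$. So let $\Ff$ be regular with $d<n$. Replacing $m$ by a multiple depending only on $d$, we may assume that the $m$-canonical map of every smooth $d$-fold of general type is birational.

All leaves of $\Ff$ are compact with finite holonomy, and Reeb stability holds \cite[Section 2]{HV10}. That is, each leaf has a saturated analytic neighborhood $U$ with a finite \'etale Galois cover $\tilde U\to U$ on which $\Ff$ is induced by an equivariant proper submersion $\tilde U\to\mathbb D$, whose fibers are the holonomy covers of the leaves.

Let $W$ be the holonomy groupoid, with source and target maps $g,q\colon W\to X$. Both maps are smooth and proper. Since $(g,q)\colon W\to X\times X$ is finite, $W$ is projective. Locally over $X$, the family $g$ is a base change of $\tilde U\to\mathbb D$, and $q$ is induced by $\tilde U\to U$. In particular, the relative canonical divisor of $g$ is $q^*K_\Ff$.

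The relative base ideal of $mK_{\tilde U/\mathbb D}$ is invariant under the covering group, so it descends to $U$. By invariance of plurigenera \cite{Siu98}, relative base ideals of pluricanonical systems commute with base change in these smooth families. Hence the pullback by $q$ of the descended ideal is the relative base ideal for $g$. Since $q$ is faithfully flat, the descended ideals glue to an ideal $\mathfrak b\subset\Oo_X$, which is algebraic by GAGA. Let $\pi\colon Y\to X$ be its normalized blow-up, write $\mathfrak b\Oo_Y=\Oo_Y(-F)$, and put $P=\pi^*(mK_\Ff)-F$.

Let $T\subset X$ be a general complete intersection of very ample divisors with $\dim T=n-d$, and put $W_T=g^{-1}(T)$. Every leaf meets $T$, so $q\colon W_T\to X$ is surjective and generically finite. Hence $W_T\to T$ is a smooth family with big relative canonical divisor. Its relative minimal model is locally stable and has the same relative pluricanonical systems. By Proposition \ref{prop: movable}, the relative movable part of $mK_{W_T/T}$ is nef and big. On a suitable model, this movable part is the pullback of $P$. Therefore the Cartier divisor $P$ is nef and big, and $\vol(mK_\Ff)\geq P^n\geq1$.
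\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bounded leaf}]
By \cite[Theorem 2.5.1]{CHLX23}, the quadruple has an ACSS modification. This is a crepant lc model with coefficients in $\Gamma\cup\{1\}$, on which the foliation is induced by an equidimensional contraction onto a smooth variety $Z$. Moreover, there is an snc divisor $\Sigma\subset Z$ such that every prime divisor not in $\Sigma$ has reduced pullback. This model is $\mu_0$-reduced for some $\mu_0$, which we do not control.

The integer $p$ of Proposition \ref{prop: reduction} does not depend on $\mu_0$. That proposition increases neither the total volume nor the volume on a very general fiber. So we may assume that the quadruple is prepared, with coefficients in $\frac1p\Zz$.

Let $T$ be a component of $\Sigma$, write $f^*T=\sum e_SS$, and let $t\in T$ be general. The fiber of $f$ over $t$ has fundamental cycle $\sum e_S[S_t]$, so
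\begin{equation}\label{eq: fiber}
\sum_Se_S\,(L^d\cdot S_t)\leq v.
\end{equation}
Over the generic point of $T$ we have $R+\frac1{\mu_0}f^*T=\sum S$. By \eqref{eq: lc}, the generalized pair $(X,B+\sum S,\Mm)$ is lc there. Restrict it to the preimage of a general curve through $t$, and apply adjunction \cite[Proposition 4.9]{BZ16}. On the normalization of each component of $S_t$, the restriction of $L$ is then the log canonical divisor of an lc generalized pair. Its boundary coefficients lie in a DCC set depending only on $d$ and $p$, and $p$ times its nef part is b-Cartier. By Theorem \ref{thm: bz}(2), the number $L^d\cdot S_t$ is either zero or at least some $\delta_0=\delta_0(d,p)>0$. In the second case, \eqref{eq: fiber} gives $e_S\leq v/\delta_0$.

By the base point free theorem, $L$ is $f$-semiample. Let $X\to X^c$ be its ample model over $Z$. This is a crepant birational morphism, and it contracts every $S$ with $L^d\cdot S_t=0$. The induced lc quadruple on $X^c$ is therefore $\mu$-reduced for $\mu=\lceil v/\delta_0\rceil!$. We conclude by Theorem \ref{thm: main}, with coefficient set $\frac1p\Zz_{\geq0}$.
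\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As before, we may assume that $Z$ is smooth.

(1) For $\mu=1$, the proof of Theorem \ref{thm: main} gives a nef and big Cartier divisor $P$ on a resolution of $X$ such that $mL-P$ is pseudo-effective there. A pseudo-effective divisor has nonnegative degree on curves through very general points. The Seshadri constant of $P$ at a very general point is at least $1/n$ by \cite{EKL95}, and (1) follows.

(2) Let $G$ be such a group, let $\rho\colon X\to X/G$ be the quotient, and write $K_X+B=\rho^*(K_{X/G}+B_G)$. The coefficients of $B_G$ have the form $1-\frac{1-b}{r}$, with $b\in(\Gamma\cup\{0\})\cap[0,1]$ and $r$ a positive integer. They lie in a DCC set depending only on $\Gamma$. By (F2), $(X/G,B_G)\to Z$ is locally stable. Its relative volume is $\vol(L)/|G|$, so Theorem \ref{thm: log family} gives the bound.
\end{proof}

\begin{rem}\label{rem: unbounded}
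Fixing both the base and the relative volume gives no boundedness. Let $Z$ be a curve of genus $2$ and $C\to Z$ an \'etale Galois cover with group $G$. Put $X=(C\times C)/G$, with the diagonal action and the second projection to $Z$, and let $S$ be the image of the diagonal. Then $(X,\frac12S)\to Z$ is a stable family with
\[K_{X/Z}^2=0,\qquad K_{X/Z}\cdot S=2,\qquad S^2=-2.\]
The divisor $K_{X/Z}+\frac12S$ is nef, with volume $\frac32$ for every $G$. On the other hand, the fibers have genus $|G|+1$, and $\vol(K_X)=8|G|$.
\end{rem}

\begin{rem}\label{rem: dimension}
Let $C$ be a curve of genus $2$, and consider $C\times\mathbb P^k\to\mathbb P^k$ with $B=0$ and with $\Mm$ equal to half the pullback of a hyperplane. The fibers have volume $2$, while the relative volume is $(k+1)2^{1-k}$. So the bounds in Theorems \ref{thm: main}, \ref{thm: log family}, and \ref{thm: bounded leaf} must decay exponentially with $\dim X$ once a nef part is allowed. We do not know whether the bound in Theorem \ref{thm: log family} can be made independent of $\dim Z$ when $\Mm=0$.
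\end{rem}

\end{document}
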